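# The Fixed Point Property on Posets of Bounded Width

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of deciding whether a finite poset has the fixed point property, that is, whether each of its order-preserving self-maps fixes an element. The problem is coNP-complete in general and polynomial-time decidable on posets of width 2. We determine its complexity for every other bound on the width: it is polynomial-time decidable on posets of width at most 3, and coNP-complete on posets of width at most 4. Both proofs compare an arbitrary map with the map obtained by choosing least witnesses in order of depth, a device resembling one in work of Bova, Ganian, and Szeider on quantified conjunctive queries. As a by-product, minimal automorphic posets of width 3 can be recognized in polynomial time.

## 1 Introduction

*Motivation.* A poset has the *fixed point property* if every order-preserving map from the poset to itself has a fixed point. Recognizing the finite posets with this property is a classical problem of order theory; see [12] for a survey of its algorithmic side. Duffus and Goddard proved that the problem is coNP-complete [4], which leaves the question of which structural restrictions make it tractable.

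Width, the size of a largest antichain, is one of the most studied restrictions. At width 2 the property is equivalent to dismantlability, by a theorem of Fofanova and Rutkowski [7], and so it is decidable in polynomial time. At width 3, Niederle showed in 1989 that the property fails exactly when some *tower of sections* is a retract (see [6]). Farley determined the ranked forbidden retracts for widths 3 and 4 [6]. These descriptions involve infinite families of retracts and do not say how to find one. To our knowledge, no polynomial-time algorithm was known for width 3, and no hardness result was known for any fixed width.

Bounded width is known to help in logic. Bova, Ganian, and Szeider proved that existential sentences [1] and quantified conjunctive queries [2] are fixed-parameter tractable on posets of bounded width, and Gajarský et al. extended this to first-order logic [8]. The fixed point property quantifies over maps, so these theorems do not decide it. We show that extremal witnesses, which also appear in [2], are nevertheless useful for it.

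*Contribution.* Let $\mathrm{FPP}_w$ be the problem of deciding whether a given poset of width at most $w$ has the fixed point property. We classify these problems completely. First, *$\mathrm{FPP}_3$ is decidable in polynomial time* (Theorem 1). Second, *$\mathrm{FPP}_w$ is coNP-complete for every $w\ge 4$* (Theorem 2).

| width bound | complexity | source |
|---|---|---|
| $w\le 2$ | polynomial time | [7] |
| $w=3$ | polynomial time | Theorem 1 |
| $w\ge 4$ | coNP-complete | Theorem 2 |

Our least witnesses resemble the idea of [2, Lemma 1], which is to process the existential choices in order of depth, replacing each witness by a minimal element of the same type. The replacement never obstructs a later choice. In [2] the depth is bounded by the size of a sentence. Here the witnesses are the values of a self-map, the type of a witness is the chain of a Dilworth partition that contains it, and the depth is unbounded.

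Informally, the two proofs go as follows. At width 3, a map without fixed points can be brought to a *reduced form*, which cuts the poset into layers (Proposition 1). On each layer the map either exchanges two elements or rotates the three chains. In the second case the type of every witness is known in advance, so the least witnesses can be computed (Lemma 1). A search over downsets then finds the layers.

For hardness, we construct a *frame* of width 3 on which the least witnesses form a rotation. An induction on depth shows that any map without fixed points, after passing to a power, lies above this rotation and then agrees with it outside the lowest three levels (Lemma 4). The frame has arbitrarily many positions in parallel, each of which can carry the value of a Boolean variable. One further chain suffices to test clauses.

Three ingredients have earlier sources. The passage to a retract with a fixed-point-free automorphism is classical [5]. The decomposition of that retract in Proposition 1 is essentially Niederle's, and our frame has the general shape of his sections; we give a proof in the form we need. Lemma 1 is also a special case of the tractability of min-closed constraints [10], which are applied to chain partitions in [1].

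## 2 Preliminaries

*Partially Ordered Sets.* All posets are finite and nonempty. We write $p\parallel q$ if $p$ and $q$ are incomparable. For sets $A$ and $B$, we write $A<B$ if $a<b$ for all $a\in A$ and $b\in B$. The set of common upper bounds of $A$ is $U(A)=\{p : a\le p\text{ for all }a\in A\}$. The *depth* of an element is the largest size of a chain with that element on top.

By Dilworth's theorem [3], a poset of width at most 3 is a disjoint union of chains $C_0,C_1,C_2$, some possibly empty. Such a partition can be computed in polynomial time by bipartite matching. *Chain indices always belong to $\mathbb Z_3$.*

*Free Maps.* A *free map* on $P$ is an order-preserving map $P\to P$ without fixed points. Thus $\mathrm{FPP}_w$ asks whether no free map exists, and it belongs to coNP. A *retraction* is an idempotent order-preserving self-map, and its image is a *retract*.

**Fact 1.** *Let $f$ be a free map on $P$, and let $N=|P|!$.*

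1. *$f(p)\parallel p$ for all $p\in P$.*
2. *$f^N$ is a retraction onto a set $R\subseteq f(P)$, and $f$ restricts to a free automorphism of $R$.*
3. *$f^{N-1}$ is free.*

*Proof.* If $p$ and $f(p)$ are comparable, then the sequence $p,f(p),f^2(p),\dots$ is monotone and ends in a fixed point. This proves (1). The map $f^N$ sends $P$ onto the set $R$ of periodic points of $f$ and fixes $R$ pointwise. On $R$, the map $f^{N-1}$ is an order-preserving inverse of $f$. This proves (2). A fixed point $p$ of $f^{N-1}$ would be periodic, so $p=f^N(p)=f(p)$. This proves (3). ∎

## 3 Reduced Forms

In this section, we show that on posets of width 3 it suffices to look for free maps of a special form.

*In the rest of this section, $P$ is a poset with a fixed partition into chains $C_0,C_1,C_2$.*

A *state* is a pair $(I,T)$, where $I$ is a downset of $P$ and $T\subseteq I$ is an antichain. Let $(I,T)$ and $(I',T')$ be states with $I\subseteq I'$, and put $S=I'\setminus I$. Suppose that $\emptyset\ne T'\subseteq S$ and $T<T'$. A *step* from $(I,T)$ to $(I',T')$ is an order-preserving map $g\colon S\to S$ with the following properties.

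- **(S1)** For every $p\in S$, we have $T<\{g(p)\}$, and $g(p)\le t$ for some $t\in T'$.
- **(S2)** The map $g$ is a *flip* or a *rotation*. It is a flip if $g(S)=T'=\{u,v\}$, where $u\ne v$, $g(u)=v$, and $g(v)=u$. It is a rotation if $g(S\cap C_s)\subseteq C_{s+1}$ for all $s$.

A function $f\colon P\to P$ is in *reduced form* if there are states
$$(\emptyset,\emptyset)=(I_0,T_0),\ (I_1,T_1),\ \dots,\ (I_m,T_m),\qquad I_m=P,$$
such that, for each $i\ge1$, the restriction of $f$ to $S_i=I_i\setminus I_{i-1}$ is a step from $(I_{i-1},T_{i-1})$ to $(I_i,T_i)$.

**Proposition 1.** *Every function in reduced form is a free map. Conversely, for every free map $f$ there is a function $f'$ in reduced form with $f'(P)\subseteq f(P)$.*

*Proof.* Let $f$ be in reduced form. By (S2), it has no fixed point. Let $p<q$ with $p\in S_i$ and $q\in S_j$. Then $i\le j$, because $I_j$ is a downset. If $i=j$, then $f(p)\le f(q)$ since steps preserve the order. If $i<j$, then $f(p)$ is at most some element of $T_i$, and $T_i<\dots<T_{j-1}<\{f(q)\}$. Hence $f$ preserves the order.

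Conversely, let $f$ be free. By Fact 1, there is a retract $R\subseteq f(P)$ with a free automorphism $\sigma$. Choose such an $R$ of minimum size, and let $r$ be a retraction onto it.

The orbits of $\sigma$ are antichains of size 2 or 3. Since $P$ has no antichain of size 4, any two orbits contain a comparable pair. If an element of an orbit $O$ is below an element of an orbit $O'$, then every element of $O$ is below some element of $O'$, and every element of $O'$ is above some element of $O$. This relation between orbits is transitive and irreflexive, so it orders them linearly as $O_1,\dots,O_h$.

Each orbit of size 3 meets each chain once. Hence $\sigma$ shifts the chain indices of its elements either by $+1$ or by $-1$. Call this the *direction* of the orbit.

**Claim 1.** *For each $j<h$, either $O_j<O_{j+1}$, or both orbits have size 3 and the same direction.*

*Proof.* If the sizes are different, then $\sigma$ acts transitively on $O_j\times O_{j+1}$, so $O_j<O_{j+1}$.

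Suppose that both orbits have size 3 and their directions are opposite. For every $s$, the element of $O_j$ in $C_s$ is below the element of $O_{j+1}$ in $C_s$. Applying $\sigma$ and $\sigma^2$ to these three comparabilities gives the other six.

It remains to treat two orbits of size 2. Suppose that $j$ is least such that $O_j$ and $O_{j+1}$ have size 2 and $O_j\not<O_{j+1}$. Then each $y\in O_{j+1}$ is above exactly one element $y'\in O_j$. By the choice of $j$ and the first case, all elements of earlier orbits are below both elements of $O_j$. So $y'$ is the greatest element of $R$ strictly below $y$. Sending both elements $y\in O_{j+1}$ to the corresponding $y'$ retracts $R$ onto $R\setminus O_{j+1}$. This set is $\sigma$-invariant, contrary to the minimality of $R$. ∎

Cut the sequence of orbits wherever $O_j<O_{j+1}$. This partitions $R$ into sets $R_1<\dots<R_m$. By Claim 1, each $R_i$ is either one orbit of size 2 or a union of orbits of size 3 with a common direction. Replacing $\sigma$ by its inverse on some of the sets $R_i$, we may assume that all directions are $+1$.

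Put $f'=\sigma\circ r$ and $I_i=r^{-1}(R_1\cup\dots\cup R_i)$, and let $T_i$ be the last orbit in $R_i$. Then $f'$ maps $S_i=r^{-1}(R_i)$ onto $R_i$, and (S1) holds. If $|R_i|=2$, then $f'$ is a flip on $S_i$.

Otherwise, let $p\in S_i\cap C_s$, and let $q$ be the element of $C_s$ in the orbit of $r(p)$. Since $p$ and $q$ are comparable, so are $r(p)$ and $r(q)=q$. They lie in one orbit, so $r(p)=q$. Hence $f'(p)\in C_{s+1}$, and $f'$ is a rotation on $S_i$. ∎

## 4 Polynomial-Time Tractability

In this section, we prove that a reduced form can be found in polynomial time whenever one exists.

### 4.1 Least Witnesses

Let $S\subseteq P$, and suppose that a chain $A_p\subseteq P$ is given for each $p\in S$. A *solution* is an order-preserving map $h\colon S\to P$ with $h(p)\in A_p$ for all $p$.

Process the elements of $S$ in order of depth. The *least witness* $g(p)$ is the least element of
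$$A_p\cap U(\{g(p') : p'\in S,\ p'<p\}).$$
If this set is empty, the process fails.

**Lemma 1.** *A solution exists if and only if the process does not fail. In that case $g$ is a solution, and $g\le h$ pointwise for every solution $h$.*

*Proof.* If the process does not fail, then $g$ is a solution by construction. Let $h$ be a solution, and assume inductively that $g(p')$ is defined and $g(p')\le h(p')$ for all $p'<p$. Then $h(p)$ belongs to the displayed set. That set is therefore a nonempty chain, and its least element satisfies $g(p)\le h(p)$. ∎

### 4.2 The Algorithm

**Theorem 1.** *There is a polynomial-time algorithm that, given a poset $P$ of width at most 3 and a set $B\subseteq P$, finds a free map with image in $B$ or correctly reports that none exists. In particular, $\mathrm{FPP}_3$ is decidable in polynomial time.*

*Proof.* Compute a chain partition $C_0,C_1,C_2$. A downset is determined by the sizes of its intersections with the three chains, and an antichain has at most three elements. So there are $O(|P|^6)$ states.

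Form the digraph on states that has an arc wherever there is a step with image in $B$. By Proposition 1, the required map exists if and only if some state $(P,T)$ is reachable from $(\emptyset,\emptyset)$. The steps along a path assemble into such a map.

It remains to compute the arcs. Consider states $(I,T)$ and $(I',T')$ that meet the conditions preceding (S1). Put $S=I'\setminus I$ and
$$A=\{y\in S\cap B : T<\{y\},\text{ and } y\le t\text{ for some }t\in T'\}.$$
A suitable flip exists exactly when $T'$ consists of two elements of $B$ in different components of the comparability graph of $S$. A suitable rotation is exactly a solution for the chains $A_p=A\cap C_{s+1}$, where $p\in S\cap C_s$. By Lemma 1, we can find one or rule it out in polynomial time. ∎

A poset is *minimal automorphic* if it has a free automorphism and none of its proper retracts has one. These are the minimal obstructions to the fixed point property.

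**Corollary 1.** *Minimal automorphic posets of width at most 3 can be recognized in polynomial time.*

*Proof.* By Fact 1, a poset $P$ is minimal automorphic if and only if it has a free map and all its free maps are surjective. Apply Theorem 1 with $B=P$ and with $B=P\setminus\{p\}$ for each $p\in P$. ∎

## 5 Polynomial-Time Intractability

In this section, we prove that $\mathrm{FPP}_4$ is coNP-hard. We construct the frame (Section 5.1) and attach variables and clauses to it (Section 5.2). We then determine the free maps on the frame (Section 5.3) and verify the reduction (Section 5.4).

### 5.1 The Frame

Let $M\ge3$ and $K\ge 2M+7$. Define the sequence $m_0,m_1,\dots,m_K$ to be
$$1,\,1,\,2,\,2,\,2,\,2,\,2,\,2,\,3,\,4,\dots,M-1,\ M,\dots,M,\ M-1,\dots,2,\,1,\,1.$$
Thus $m_k=2$ for $2\le k\le7$, and $m_k=M$ for $M+5\le k\le K-M$. Put $m_k=1$ for $k>K$.

A *level* is a pair $\langle k,i\rangle$ with $0\le i<m_k$, and $k$ is its *block*. We order levels lexicographically and identify them with $0,1,2,\dots$ in this order. Let $n=\langle K,0\rangle$.

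Define maps $\alpha$ and $\beta$ on levels by
$$\alpha\langle k,i\rangle=\begin{cases}\langle k+1,i\rangle&\text{if } i<m_{k+1},\\ \langle k+2,0\rangle&\text{otherwise,}\end{cases}
\qquad
\beta\langle k,i\rangle=\langle k+2,\min(i,m_{k+2}-1)\rangle,$$
with the following exceptions for $\beta$:

- $\beta\langle k,0\rangle=\langle k+1,m_{k+1}-1\rangle$ if $m_{k+1}>m_k$ or $k=6$;
- $\beta\langle3,1\rangle=\langle5,0\rangle$.

The first values are as follows.

| $j$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $\alpha(j)$ | 1 | 2 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 |
| $\beta(j)$ | 2 | 3 | 6 | 7 | 8 | 8 | 10 | 11 | 12 | 13 | 13 |

For $M+5\le k\le K-M-2$, we simply have
$$\alpha\langle k,i\rangle=\langle k+1,i\rangle,\qquad \beta\langle k,i\rangle=\langle k+2,i\rangle.\tag{1}$$

**Lemma 2.** *The maps $\alpha$ and $\beta$ have the following properties.*

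- **(F1)** *Both are nondecreasing, and $j<\alpha(j)\le\beta(j)\le\alpha(\alpha(j))$.*
- **(F2)** *$\alpha(j+1)\le\beta(j)$ for all $j\ne1$.*
- **(F3)** *For every $j\ge5$, there is a level $j'\ge3$ with $j\in\{\alpha(j'),\beta(j')\}$.*
- **(F4)** *For every $j<n$, there is $\gamma\in\{\alpha,\beta\}$ with $\gamma(j)\le n$ and $\gamma(j)<\gamma(j+1)$.*

*Proof.* Write $j=\langle k,i\rangle$.

(F1) Without the exceptions, both maps are nondecreasing, and $j<\alpha(j)\le\langle k+2,0\rangle\le\beta(j)$. The level $\alpha(\alpha(j))$ is $\langle k+2,i\rangle$ or $\langle k+3,0\rangle$, so it is at least $\beta(j)$.

The exceptions only lower $\beta$. The first kind lowers $\beta\langle k,0\rangle$ to the last level of block $k+1$. This is at least $\alpha\langle k,0\rangle$ and at least every value of $\beta$ on block $k-1$. The second kind makes $\beta\langle3,1\rangle$ equal to $\beta\langle3,0\rangle$, which exceeds $\alpha\langle3,1\rangle$.

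(F2) We always have $\alpha(j+1)\le\langle k+2,0\rangle$, so only exceptions of the first kind need checking. Apart from $j=1$, they have $m_k,m_{k+1}\ge2$. Then $\alpha(j+1)=\langle k+1,1\rangle\le\beta(j)$.

(F3) If $i<m_{k-1}$, then $j=\alpha\langle k-1,i\rangle$. Otherwise $m_k>m_{k-1}$ and $i=m_k-1$, so $j=\beta\langle k-1,0\rangle$. For $j=5$ this gives $j'=3$, and for $j\ge6$ it gives $j'\ge4$.

(F4) If $i<m_{k+1}$, take $\gamma=\alpha$. Otherwise $j$ is the last level of block $k$, and $m_{k+1}<m_k$, so $k\le K-2$. Then $\beta(j)$ lies in block $k+2$, while $\beta(j+1)=\langle k+3,0\rangle$. Take $\gamma=\beta$. ∎

The *frame* $Q$ has the elements $(s,j)$, where $s\in\mathbb Z_3$ and $0\le j\le n$. We say that $(s,j)$ lies in chain $s$, at level $j$, and in the block of $j$. The order is given by
$$(s,j)\le(s,j')\iff j\le j',$$
$$(s,j)\le(s+1,j')\iff\alpha(j)\le j',$$
$$(s,j)\le(s-1,j')\iff\beta(j)\le j'.$$
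By (F1), this is a partial order, and levels increase strictly along it. The map
$$\tau(s,j)=(s-1,j)$$
is a free automorphism of $Q$. Since $\beta$ raises the block by at most 2, we also have:

- **(F5)** *Every element in block $k$ is below every element in a block $k'\ge k+3$.*

### 5.2 Variables and Clauses

Call a CNF formula *tripartite monotone* if its variables are divided into parts $V_0,V_1,V_2$, every clause has at most one variable from each part, and every clause is either all positive or all negative.

Satisfiability of such formulas is NP-hard, by reduction from graph 3-colourability [9]. For each vertex $v$, take variables $v^s\in V_s$ and the clause $v^0\vee v^1\vee v^2$. For each edge $uv$ and each $s$, take new variables $a\in V_{s+1}$ and $b\in V_{s+2}$, with the clauses
$$\neg u^s\vee\neg a,\qquad a\vee b,\qquad\neg b\vee\neg v^s.$$
These three clauses can be satisfied by a choice of $a$ and $b$ exactly when $\neg u^s\vee\neg v^s$ holds.

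*In the rest of this section, $\Phi$ is a tripartite monotone formula with at least one positive clause. Its clauses are numbered $1,\dots,h$, with the positive clauses first.*

Add one *dummy* variable to each part. For a clause $c$ and $s\in\mathbb Z_3$, let $z(c,s)$ be the variable of $V_s$ that occurs in $c$, or the dummy of $V_s$ if there is none. Let $\nu$ be the number of variables, including the dummies. Give the variables distinct *indices* $i(z)\in\{0,2,\dots,2\nu-2\}$.

Put
$$M=2\nu+1,\qquad k_c=9(M+c),\qquad K=k_h+M+9,$$
and let $Q$ be the corresponding frame. Equation (1) holds for all $k$ with $k_1\le k\le k_h+4$. For such $k$ and $z\in V_s$, put
$$z_k^-=(s+k,\langle k,i(z)\rangle),\qquad z_k^+=(s+k,\langle k,i(z)+1\rangle).$$
By (1), for $k_1\le k<k_h+4$,
$$z_k^-<z_{k+1}^-,\qquad z_k^+<z_{k+1}^+,\qquad z_k^+\not\le z_{k+1}^-.\tag{2}$$

The poset $P$ is obtained from $Q$ by adding the following elements and relations and taking the transitive closure.

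- For each non-dummy variable $z$ and each $k$ with $k_1\le k\le k_h+4$, add a *wire element* $z_k$ with $z_k^-<z_k<z_k^+$. For $k<k_h+4$, add $z_k<z_{k+1}$.
- For each clause $c$, add a *clause element* $x_c$ with $d_{c,s}<x_c<u_{c,s}$ for all $s$. Here, writing $z=z(c,s)$ and $k=k_c$,
$$d_{c,s}=\begin{cases}z_k&\text{if $c$ is negative and $z$ is not a dummy,}\\ z_k^+&\text{otherwise,}\end{cases}$$
$$u_{c,s}=\begin{cases}z_{k+4}&\text{if $c$ is positive and $z$ is not a dummy,}\\ z_{k+4}^-&\text{otherwise.}\end{cases}$$

For $q\in Q$, put $q^-=q^+=q$. Then $y^-$ and $y^+$ are defined for every $y\in P$ other than a clause element.

**Lemma 3.** *$P$ is a poset of width at most 4, and the following hold.*

1. *If $y\le y'$ and neither is a clause element, then $y^-\le y'^-$ and $y^+\le y'^+$ in $Q$. In particular, $P$ induces the original order on $Q$.*
2. *For each clause $c$, there are distinct levels $p_0,p_1,p_2$ of block $k_c$, none of them last in that block, such that $(s,j)<x_c$ if and only if $j\le p_s$.*
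3. *Every element strictly above $x_c$ lies in $U(\{q\})$ for some $q\in Q$ in block $k_c+4$.*

*Proof.* Assign $z_k$ to block $k$ and $x_c$ to block $k_c+2$. No generating relation decreases the block. The relations involving $x_c$, and the relations $z_k<z_{k+1}$, increase it. A cycle could therefore use only the order of $Q$ and the relations $z_k^-<z_k<z_k^+$, and it would yield a cycle in $Q$. So $P$ is a poset.

(1) Consider a path of generating relations from $y$ to $y'$. If it passes through a clause element, then the block increases by at least 4, and (F5) applies. Otherwise, by (2), both $y\mapsto y^-$ and $y\mapsto y^+$ preserve each relation on the path.

(2) Since $3$ divides $k_c$, the element $d_{c,s}^-$ has the form $(s,p_s)$. The levels $p_s$ are distinct because the indices are distinct and even. None is last in the block, because $i(z)+1\le M-2$. By item (1), an element of $Q$ is below $x_c$ exactly when it is at most one of the three elements $(s,p_s)$. If $(s,j)\le(s',p_{s'})$ with $s'\ne s$, then $j$ lies in an earlier block, so $j\le p_s$ in this case too.

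(3) Such an element is at least some $u_{c,s}$, and hence at least $u_{c,s}^-$.

Finally, each wire element can be inserted in a chain of $Q$ between two consecutive elements, and different wire elements use different places. The clause elements form a fourth chain, by (F5) and $k_{c+1}=k_c+9$. ∎

By (F5), every wire or clause element is above all elements of $Q$ in blocks $0,\dots,7$, that is, in levels $0,\dots,13$. The elements of level $n$ are maximal in $P$.

### 5.3 Least Witnesses in the Frame

We now show that free maps have essentially no freedom on the frame. Say that $f$ *dominates $\tau$ on level $j$* if $f(q)\ge\tau(q)$ for the three elements $q$ of that level. Domination of $\tau^{-1}$ is defined in the same way.

The proof follows the induction of Lemma 1, with $\tau$ as the map of least witnesses. Here, however, the chain containing each witness is not given in advance. It is forced by (F2).

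**Lemma 4.** *If $P$ has a free map, then it has a free map that agrees with $\tau$ on all elements of $Q$ of level at least 3.*

*Proof.* Call a set $V$ *invariant* under $f$ if $f(V)\subseteq V$. The first claim starts the induction.

**Claim 2.** *Let $f$ be free, let $j\in\{0,3\}$, and let $V$ be the upset of $P$ generated by level $j$. If $V$ is invariant, then $f$ dominates $\tau$ or $\tau^{-1}$ on level $j$.*

*Proof.* By Fact 1, for each $s$ there is $e(s)\ne s$ with $f(s,j)\ge(e(s),j)$. If $e$ is a 3-cycle, we are done. Otherwise $e$ exchanges two indices. The computation below is symmetric under $\tau$, so assume that these are $0$ and $1$. Then $U(\{(0,j),(1,j)\})$ is invariant.

We use two observations.

- An invariant set has no least element, by Fact 1.
- If an invariant set has exactly two minimal elements $u,v$, then $f(u)\ge v$ and $f(v)\ge u$. Hence $U(\{u,v\})$ is invariant.

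The least common upper bounds of $(0,a)$ and $(1,b)$ within chains $0,1,2$ have the respective levels
$$\max(a,\beta(b)),\qquad\max(\alpha(a),b),\qquad\max(\beta(a),\alpha(b)).$$
This gives the following table. Wire and clause elements lie above all the elements listed.

| pair | levels in chains $0,1,2$ | minimal upper bounds |
|---|---|---|
| $(0,0),(1,0)$ | $2,\ 1,\ 2$ | $(0,2),(1,1)$ |
| $(0,2),(1,1)$ | $3,\ 4,\ 6$ | $(0,3),(1,4)$ |
| $(0,3),(1,4)$ | $8,\ 5,\ 7$ | $(1,5)$ |
| $(0,3),(1,3)$ | $7,\ 5,\ 7$ | $(0,7),(1,5)$ |
| $(0,7),(1,5)$ | $8,\ 9,\ 11$ | $(0,8),(1,9)$ |
| $(0,8),(1,9)$ | $13,\ 10,\ 12$ | $(1,10)$ |

For $j=0$ follow the first three rows, and for $j=3$ follow the last three. In both cases we reach an invariant set with a least element, a contradiction. ∎

The next claim is the induction step.

**Claim 3.** *Let $j<n$ with $j\ne1$, and let $f$ be a free map that dominates $\tau$ on level $j$. Put $q=(s,j+1)$ and $y=f(q)$.*

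- *(a) Either $y\ge\tau(q)$, or $y$ is not a clause element and $y^-=(s-1,j)$.*
- *(b) If $f$ also dominates $\tau$ on a level $j'$ with $j+1\in\{\alpha(j'),\beta(j')\}$, then $y\ge\tau(q)$.*

*Proof.* We know that $y\ge f(s,j)\ge(s-1,j)$ and $y\parallel q$.

Suppose first that $y$ is not a clause element. Then $y^-\ge(s-1,j)$ by Lemma 3, and $y^-\not\ge q$. If $y^-$ were in chain $s$, its level would be at least $\alpha(j)\ge j+1$. If it were in chain $s+1$, its level would be at least $\beta(j)\ge\alpha(j+1)$, by (F2). Both cases give $y^-\ge q$. So $y^-$ is in chain $s-1$, and (a) follows.

Suppose next that $y=x_c$ and $y\not\ge\tau(q)$. In the notation of Lemma 3(2), we have $p_{s-1}=j$. Since $q\not\le x_c$, we have $p_s\le j$. The levels $p_s$ and $p_{s-1}$ are distinct, so $(s,j)\not\le x_c$.

Let $v=(s+1,\alpha(j+1))$. This element lies in block $k_c+1$, and it is above both $q$ and $(s+1,j)$. Therefore
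$$f(v)\ge x_c\qquad\text{and}\qquad f(v)\ge f(s+1,j)\ge(s,j).$$
It follows that $f(v)>x_c$. By Lemma 3(3) and (F5), we get $f(v)>v$, contrary to Fact 1. This proves (a).

For (b), let $q'=(s-1,j')$ if $j+1=\alpha(j')$, and let $q'=(s+1,j')$ otherwise. Then $q'<q$ and $q'\not\le(s,j)$. Thus $y\ge f(q')\ge\tau(q')$, while $(s-1,j)\not\ge\tau(q')$. By Lemma 3(1), this excludes the second alternative in (a). ∎

**Claim 4.** *If $P$ has a free map, then some free map dominates $\tau$ on every level from $3$ to $n$.*

*Proof.* Let $N=|P|!$, which is divisible by 3. If a free map $f$ dominates $\tau^{\pm1}$ on a level, then monotonicity shows that $f^{N-1}$ dominates $\tau^{\mp1}$ on that level. Moreover, $f^{N-1}$ is free by Fact 1.

Apply Claim 2 with $j=0$ and $V=P$. After replacing $f$ by $f^{N-1}$ if necessary, $f$ dominates $\tau$ on level 0. Since $\alpha(0)=1$, Claim 3(b) gives domination on level 1.

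The set of common upper bounds of level 1 is therefore invariant. Since $\alpha(1)=2$ and $\beta(1)=3$, this set is the upset generated by level 3. Apply Claim 2 with $j=3$, and replace $f$ again if necessary. Now $f$ dominates $\tau$ on level 3, and it dominates $\tau$ or $\tau^{-1}$ on level 1.

Suppose that domination fails at $(s,4)$. By Claim 3(a), we have $f(s,4)=(s-1,3)$. Let $p=(s-1,2)$. Since $p<(s,4)$, we get $f(p)\le(s-1,3)$.

The element $p$ is above two distinct elements of level 1, and hence so is $f(p)$. Thus $f(p)$ has level at least 2. Since $\alpha(2)=4$, this forces $f(p)$ into chain $s-1$. Then $f(p)$ is comparable with $p$, a contradiction.

So $f$ dominates $\tau$ on levels 3 and 4. The remaining levels follow by induction, using (F3) and Claim 3(b). ∎

Let $f$ be as in Claim 4. We prove that $f=\tau$ on level $j$ by downward induction on $j\ge3$. For $j=n$, this holds because the elements of level $n$ are maximal.

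Let $3\le j<n$, and put $y=f(s,j)$. Then
$$(s-1,j)\le y\le f(s,j+1)=(s-1,j+1).$$
By Lemma 3, no clause element lies in this interval, and either $y=(s-1,j)$ or $y^+=(s-1,j+1)$.

By (F4), there is $w\in Q$ with $(s,j)<w$ and $(s,j+1)\not\le w$. Its level exceeds $j$, so $y\le f(w)=\tau(w)$. Lemma 3(1) gives $y^+\le\tau(w)$, which rules out $y^+=(s-1,j+1)$. Hence $y=\tau(s,j)$. ∎

### 5.4 Hardness

The last lemma describes the condition that a clause element imposes.

**Lemma 5.** *Let $k=k_c$ for some clause $c$, and let $0\le a_s,b_s<M$ for $s\in\mathbb Z_3$. There is $w\in Q$ with*
$$(s,\langle k,a_s\rangle)\le w\le(s+1,\langle k+4,b_s\rangle)\quad\text{for all }s$$
*if and only if $a_s\le b_s$ for some $s$.*

*Proof.* Suppose that $w$ exists, and write it as $(s-1,j)$. The lower bound with index $s$ gives $j\ge\beta\langle k,a_s\rangle=\langle k+2,a_s\rangle$. Since $s+1=(s-1)-1$, the upper bound with index $s$ gives $\beta(j)\le\langle k+4,b_s\rangle$. By monotonicity of $\beta$ and (1), we obtain $a_s\le b_s$.

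Conversely, suppose that $a_s\le b_s$, and take $w=(s-1,\langle k+2,a_s\rangle)$. The two bounds with index $s$ hold by (1). Each of the other four inequalities either stays in one chain or goes from a chain $t$ to chain $t+1$. Each spans two blocks, whereas $\alpha$ advances by one block, so all four hold. ∎

**Theorem 2.** *$\mathrm{FPP}_w$ is coNP-complete for every $w\ge4$.*

*Proof.* The poset $P$ is constructible from $\Phi$ in polynomial time, and it has width at most 4. It suffices to show that $P$ has a free map if and only if $\Phi$ is satisfiable.

Call a function $r$ on the wire elements a *choice* if $r(z_k)\in\{z_k^-,z_k^+\}$ for all $z_k$. Extend each choice by the identity on $Q$. Say that $r$ *accommodates* a clause $c$ if some $w\in Q$ satisfies
$$r(d_{c,s})\le w\le r(u_{c,s})\quad\text{for all }s.$$
Since $3$ divides $k_c$, these bounds have the form considered in Lemma 5, with $a_s$ and $b_s$ in $\{i(z),i(z)+1\}$ for $z=z(c,s)$. If $z$ is a dummy, then $a_s>b_s$. The definitions of $d_{c,s}$ and $u_{c,s}$ therefore give the following.

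- A positive clause $c$ is accommodated exactly when $r(z_{k_c+4})=z_{k_c+4}^+$ for some variable $z$ of $c$.
- A negative clause $c$ is accommodated exactly when $r(z_{k_c})=z_{k_c}^-$ for some variable $z$ of $c$.

Suppose that $\Phi$ has a satisfying assignment. Put $r(z_k)=z_k^+$ if $z$ is true, and $r(z_k)=z_k^-$ otherwise. Then every clause $c$ is accommodated, and we let $r(x_c)$ be a corresponding element $w$. By (2), the map $r\colon P\to Q$ preserves all generating relations. So $\tau\circ r$ preserves the order. Its image lies in $Q$, where it equals $\tau$, and hence it is free.

Conversely, suppose that $P$ has a free map. Choose one, $f$, as in Lemma 4. For each wire element we have
$$\tau(z_k^-)\le f(z_k)\le\tau(z_k^+).$$
By Lemma 3, an element strictly inside this interval would be a wire element of block $k$ and index $i(z)$. The only such element is $z_k$, which lies in another chain. Thus $r(z_k)=\tau^{-1}(f(z_k))$ defines a choice.

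For each clause $c$, the element $y=f(x_c)$ satisfies
$$\tau(r(d_{c,s}))\le y\le\tau(r(u_{c,s}))\quad\text{for all }s.$$
These bounds lie in blocks $k_c$ and $k_c+4$. By Lemma 3, no clause element other than $x_c$ can lie between them, and $y\ne x_c$ because $f$ is free. Hence $y^-$ is defined and lies between the same bounds. The element $\tau^{-1}(y^-)$ shows that $r$ accommodates $c$.

Finally, $r(z_k)\le r(z_{k+1})$, so (2) gives
$$r(z_k)=z_k^+\ \Longrightarrow\ r(z_{k+1})=z_{k+1}^+.\tag{3}$$
Let $c$ be the last positive clause, and put $k^*=k_c+4$. Declare $z$ true if $r(z_{k^*})=z_{k^*}^+$. Every positive clause is tested at a block at most $k^*$, so by (3) it contains a true variable. Every negative clause is tested at a block after $k^*$, so by (3) it contains a false variable. Hence $\Phi$ is satisfiable. ∎

## 6 Conclusion

We classified the complexity of the fixed point property under every fixed bound on the width: unless $\mathrm P=\mathrm{NP}$, the problem is polynomial-time decidable exactly up to width 3. The two proofs also explain the threshold. At width 3, an orbit of size 3 meets every chain, which determines the chain of each witness and lets us choose least witnesses. At width 4, an element of the extra chain may take its image in any of the other three, and this choice expresses a clause.

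Two questions remain. First, our algorithm has a large exponent, and it would be useful to know whether $\mathrm{FPP}_3$ admits a polynomial of low degree. Second, Corollary 1 recognizes the minimal automorphic posets of width 3 but does not list them. An explicit description, extending the ranked case treated in [6], would have to account for frames like those of Section 5.1.
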